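\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\def\Om{\Omega}
\def\om{\omega}
\def\EE{{\mathbb E}}
\def\sG{{\mathcal G}}
\def\cov{\mathrm{cov}}

\title{An inductive proof of the influence theorem\\ for monotonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The influence theorem of Graham and Grimmett for monotonic measures on
$\{0,1\}^N$ is proved from first principles, with constant $\frac18$,
by a short induction on $N$. The induction shows that the entropy of
the variances of the martingale increments of an increasing event is
at most twice its total influence. No influence theorem for product
measure is assumed, and the analysis is confined to the bound
$\log t\le t-1$ and the Cauchy--Schwarz inequality. The
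sharp-threshold theorem follows, and the method applies also on the
cube $[0,1]^N$.
\end{abstract}

\section{Introduction}
An influence theorem asserts that an event whose probability is not
close to $0$ or $1$ must depend appreciably on some single coordinate.
The first such theorem of optimal order is due to Kahn, Kalai, and
Linial \cite{KKL}. It was extended to general product measures in
\cite{BKKKL}, and was turned into a method for proving sharp thresholds
in \cite{FK}.

Let $I=\{1,2,\dots,N\}$ and $\Om=\{0,1\}^N$, and write
$X_i(\om)=\om(i)$. Given a probability measure $\mu$ on $\Om$ and an
increasing event $A$, the {\it conditional influence\/} of $i\in I$ is
\begin{equation}\label{inf}
I_A(i)=\mu(A\mid X_i=1)-\mu(A\mid X_i=0).
\end{equation}
Graham and Grimmett \cite{GG06} discovered that independence is not
needed: there is an absolute constant $c>0$ such that
\begin{equation}\label{gg}
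\max_{i\in I}I_A(i)\ge c\min\{\mu(A),1-\mu(A)\}\frac{\log N}N
\end{equation}
whenever $\mu$ is positive and `monotonic'. This class contains the
ferromagnetic Ising measures and the random-cluster measures with
cluster-weight at least $1$, and the theorem played a part in the
calculation \cite{BD} of the random-cluster critical point on the
square lattice.

The established proof of (\ref{gg}), see \cite{GG06, GG11, G-RC}, has
three layers. First, $A$ is encoded as a subset of $[0,1]^N$, and the
two families of influences are compared by re-ordering the
coordinates. (A shorter comparison of this kind appears in a remark in
\cite[Section 2]{DRT}.) Secondly, the theorem of \cite{BKKKL} is
invoked; this is proved by replacing each continuous coordinate by a
block of fair bits, see also \cite{F04}. Thirdly, one needs an
influence inequality for fair bits. This comes from
hypercontractivity \cite{KKL}, or from a logarithmic Sobolev or related
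isoperimetric inequality on the discrete cube \cite{FS, KKKMS, Ross}.

Our purpose is to replace all three layers by one induction, carried
out on $\mu$ itself. Reveal the coordinates in order, and let $v_k$ be
the mean-square change in the conditional probability of $A$ at step
$k$. We shall show that
\begin{equation}\label{intro}
\sum_{k\in I} v_k\log(1/v_k)\le 2\sum_{k\in I}I_A(k).
\end{equation}
The $v_k$ sum to the variance of $1_A$, and $v_k\le I_A(k)$, so that
(\ref{gg}) follows in a few lines.

The closest earlier arguments are those of Falik and Samorodnitsky
\cite{FS} and Rossignol \cite{Ross}, who obtained influence theorems
for product measures by applying a logarithmic Sobolev inequality to
each martingale increment. The idea of combining entropy with the
orthogonality of the increments is theirs. For uniform measure,
(\ref{intro}) can be derived from their estimates, and an inductive
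proof of a related inequality is given in \cite[Appendix B]{FS}.
Monotonic measures, however, satisfy no logarithmic Sobolev inequality
with a universal constant. The observation made here is that one need
keep track only of the $N$ numbers $v_k$, and that their dependence on
the first coordinate is controlled by the influence of that
coordinate. This is shown with the standard sequential coupling, which
is used also in \cite{DRT, GG06}.

Section 2 contains the whole proof of (\ref{gg}), and relies on none of
the results cited above. The remaining sections are supplementary: we
recover the sharp-threshold theorem of \cite{GG06} in Section 3, and its
influence theorem for the Euclidean cube in Section 4.

\section{Influence for monotonic measures}
The set $\Om$ is ordered coordinatewise. An event $A$ is
{\it increasing\/} if $\om\in A$ and $\om\le\om'$ imply $\om'\in A$; the
empty event is allowed. A probability measure $\mu$ on $\Om$ is
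{\it positive\/} if it charges every point. For such $\mu$, and for
$S\subseteq I$ and $\xi\in\{0,1\}^S$, write $X_S=(X_i:i\in S)$, and let
$\mu^\xi$ be the law of $X_{I\setminus S}$ given $X_S=\xi$. As in
\cite{GG06}, $\mu$ is {\it monotonic\/} if
$\mu^\xi(C)\le\mu^\zeta(C)$ for all $S$, all $\xi\le\zeta$, and all
increasing $C\subseteq\{0,1\}^{I\setminus S}$.

Each $\mu^\xi$ is then positive and monotonic also. The section $B^\xi$
of an increasing event $B\subseteq\Om$ is increasing and grows with
$\xi$, so that $\mu^\xi(B^\xi)\le\mu^\xi(B^\zeta)\le\mu^\zeta(B^\zeta)$
when $\xi\le\zeta$. Thus, for every $S$ and every increasing $B$,
\begin{equation}\label{mon}
\mu(B\mid X_S=\xi)\text{ is non-decreasing in }\xi.
\end{equation}

Here is the theorem to be proved. Logarithms are natural throughout.

\begin{thm}[Influence]\label{infthm}
Let $N\ge1$, let $\mu$ be a positive, monotonic probability measure on
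$\Om=\{0,1\}^N$, and let $A$ be an increasing event. Then
$$
\max_{i\in I}I_A(i)\ge\tfrac14\,\mu(A)(1-\mu(A))\frac{\log N}N.
$$
In particular, {\rm(\ref{gg})} holds with $c=\frac18$.
\end{thm}

We shall deduce this from a statement better suited to induction.
Writing $\mu(f)$ for the mean of $f$, set
$$
M_k=\mu(A\mid X_1,\dots,X_k),\qquad
v_k=\mu\bigl((M_k-M_{k-1})^2\bigr).
$$
The martingale $(M_k)$ runs from $M_0=\mu(A)$ to $M_N=1_A$. Its
increments are orthogonal, and therefore
\begin{equation}\label{var}
\sum_{k\in I}v_k=\mu(A)(1-\mu(A)).
\end{equation}
Let $h(x)=x\log(1/x)$, with $h(0)=0$.

\begin{thm}[Entropy]\label{entthm}
Under the hypotheses of Theorem \ref{infthm}, we have $v_k\le I_A(k)$
for every $k\in I$, and
$$
\sum_{k\in I}h(v_k)\le2\sum_{k\in I}I_A(k).
$$
\end{thm}

One numerical inequality is required. It is a crude form of the
logarithmic Sobolev inequality on two points, whose sharp form may be
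found in \cite{DSC}.

\begin{lem}\label{two}
For $x,y\ge0$, $0<p<1$, and $q=1-p$,
$$
h(qx+py)\le qh(x)+ph(y)+\bigl(\sqrt y-\sqrt x\bigr)^2.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{two}]
We may assume that $z=qx+py>0$. Since $\log t\le t-1$,
$$
h(z)-qh(x)-ph(y)=qx\log\frac xz+py\log\frac yz
\le\frac{qx^2+py^2}z-z=\frac{pq}z(y-x)^2.
$$
By the Cauchy--Schwarz inequality,
$(\sqrt x+\sqrt y)^2\le(q^{-1}+p^{-1})z=z/(pq)$, and so the last term
is at most $(\sqrt y-\sqrt x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entthm}]
We use induction on $N$. Let $p=\mu(X_1=1)$, $q=1-p$, and
$\delta=I_A(1)$, noting from (\ref{mon}) that $0\le\delta\le1$. Now
$v_1=pq\delta^2\le\frac14\delta^2$, and
$h(x)=2x\log(1/\sqrt x)\le2\sqrt x$, whence
\begin{equation}\label{first}
v_1\le\delta,\qquad h(v_1)\le\delta.
\end{equation}
This settles the case $N=1$.

Let $N\ge2$. On conditioning on $X_1=b$, where $b\in\{0,1\}$, we obtain
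a positive, monotonic measure and an increasing event on the coordinates
$2,\dots,N$. Denote the associated variances and influences by $v_k^b$
and $I_A^b(k)$. We claim that
\begin{align}
qv_k^0+pv_k^1&=v_k,\qquad k\ge2,\label{a}\\
qI_A^0(k)+pI_A^1(k)&\le I_A(k),\qquad k\ge2,\label{b}\\
\sum_{k\ge2}\Bigl(\sqrt{v_k^1}-\sqrt{v_k^0}\Bigr)^2&\le\delta.\label{c}
\end{align}
These complete the induction. Indeed, for $k\ge2$, the bound
$v_k\le I_A(k)$ follows from $v_k^b\le I_A^b(k)$ by (\ref{a}) and
(\ref{b}). Furthermore,
\begin{align*}
\sum_{k\ge2}h(v_k)
&\le q\sum_{k\ge2}h(v_k^0)+p\sum_{k\ge2}h(v_k^1)+\delta
&&\text{by Lemma \ref{two}, (\ref{a}), (\ref{c})}\\
&\le2\sum_{k\ge2}I_A(k)+\delta
&&\text{by induction and (\ref{b})},
\end{align*}
to which we add $h(v_1)\le\delta$.

Equation (\ref{a}) holds since
$v_k^b=\mu\bigl((M_k-M_{k-1})^2\bigm|X_1=b\bigr)$.

For (\ref{b}), let $a_{bs}=\mu(A\mid X_1=b,\,X_k=s)$ and
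$p_s=\mu(X_1=1\mid X_k=s)$. By (\ref{mon}), $a_{0s}\le a_{1s}$ and
$p_0\le p_1$. Since $p$ is an average of $p_0$ and $p_1$, it lies
between them. Hence
\begin{align*}
\mu(A\mid X_k=1)&=(1-p_1)a_{01}+p_1a_{11}\ge qa_{01}+pa_{11},\\
\mu(A\mid X_k=0)&=(1-p_0)a_{00}+p_0a_{10}\le qa_{00}+pa_{10},
\end{align*}
and (\ref{b}) follows by subtraction, because $I_A^b(k)=a_{b1}-a_{b0}$.

For (\ref{c}), we sample the two conditional measures together. Let
$U_2,\dots,U_N$ be independent and uniform on $[0,1]$, and let
$\sG_k=\sigma(U_2,\dots,U_k)$, with $\sG_1$ trivial. For $b=0,1$, define
$Y^b\in\Om$ by setting $Y_1^b=b$ and, for $k\ge2$,
$$
Y_k^b=1\quad\text{if and only if}\quad
U_k\le\mu(X_k=1\mid X_j=Y_j^b\text{ for }j<k).
$$
Applying (\ref{mon}) at each step, we find that $Y^0\le Y^1$. Therefore,
$F=1_A(Y^1)-1_A(Y^0)$ takes only the values $0$ and $1$. By
construction, the law of $Y^b$ given $\sG_k$ is
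$\mu(\,\cdot\mid X_j=Y_j^b\text{ for }j\le k)$, and in particular $Y^b$
has law $\mu(\,\cdot\mid X_1=b)$. It follows that
$$
\EE(F\mid\sG_k)=M_k(Y^1)-M_k(Y^0),\qquad \EE(F^2)=\EE(F)=\delta,
$$
and that $D_k^b=M_k(Y^b)-M_{k-1}(Y^b)$ satisfies
$\|D_k^b\|_2^2=v_k^b$ for $k\ge2$. The variables $D_k^1-D_k^0$ are the
increments of the martingale $\EE(F\mid\sG_k)$. By the triangle
inequality and orthogonality,
$$
\sum_{k\ge2}\bigl(\|D_k^1\|_2-\|D_k^0\|_2\bigr)^2
\le\sum_{k\ge2}\|D_k^1-D_k^0\|_2^2\le\EE(F^2)=\delta,
$$
which is (\ref{c}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{infthm}]
We may assume that $0<\mu(A)<1$. Let $m=\max_iI_A(i)$. By Theorem
\ref{entthm}, $v_k\le m$ for all $k$, so that $m>0$ by (\ref{var}), and
$h(v_k)\ge v_k\log(1/m)$. Summing over $k$, we obtain from Theorem
\ref{entthm} and (\ref{var}) that
\begin{equation}\label{total}
Nm\ge\sum_{k\in I}I_A(k)\ge\tfrac12\,\mu(A)(1-\mu(A))\log(1/m).
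\end{equation}
This gives the result if $m\le N^{-1/2}$. Otherwise,
$m>N^{-1/2}\ge(\log N)/N$. The final assertion holds since
$t(1-t)\ge\frac12\min\{t,1-t\}$ on $[0,1]$.
\end{proof}

\section{Sharp-threshold theorem}
The passage from influence to sharp threshold is that of
\cite{GG06, GG11}, and we record it in order to display the constants.
Let $\mu$ be positive and monotonic. For $0<p<1$, let $\mu_p$ be the
probability measure with
$$
\mu_p(\om)\propto\mu(\om)\prod_{i\in I}p^{\om(i)}(1-p)^{1-\om(i)}.
$$
We use here the standard fact \cite[Chapter 2]{G-RC} that a positive
measure is monotonic if and only if it satisfies the FKG lattice
condition, namely
$\mu(\om\vee\om')\mu(\om\wedge\om')\ge\mu(\om)\mu(\om')$ for all
$\om,\om'$. This condition is unaffected by the product above, and so
each $\mu_p$ is monotonic. Write $I_{p,A}(i)$ for the influences under
$\mu_p$, and set
$$
m_p=\max_{i\in I}I_{p,A}(i),\qquad
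\xi_p=\min_{i\in I}\mu_p(X_i)(1-\mu_p(X_i)).
$$

\begin{thm}[Sharp threshold]\label{sharp}
Let $\mu$ be positive and monotonic, and let $A\ne\varnothing,\Om$ be
increasing. For $0<p<1$,
$$
\frac d{dp}\mu_p(A)\ge\frac{\xi_p}{2p(1-p)}\,
\mu_p(A)(1-\mu_p(A))\log(1/m_p).
$$
If $\mu$ and $A$ are invariant under a group of permutations acting
transitively on $I$, then $\log(1/m_p)$ may be replaced by
$\frac12\log N$.
\end{thm}

\begin{proof}
Differentiation of $\mu_p(A)$, a ratio of finite sums, yields the
formula of \cite{BGK}:
$$
p(1-p)\frac d{dp}\mu_p(A)=\sum_{i\in I}\cov_{\mu_p}(X_i,1_A)
=\sum_{i\in I}\mu_p(X_i)(1-\mu_p(X_i))I_{p,A}(i).
$$
The first claim follows by (\ref{total}). In the invariant case, all
the influences equal $m_p$, and we use Theorem \ref{infthm} instead.
\end{proof}

\section{Measures on the Euclidean cube}
Let $\mu$ now have a strictly positive density $\rho$ on $[0,1]^N$, and
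continue to write $X_i$ for the coordinates. As in \cite{GG06},
conditioning on $X_S=\xi$ is defined for every $\xi\in[0,1]^S$ by
normalizing the corresponding section of $\rho$, it being understood
that all sections are integrable. Increasing sets are
Lebesgue-measurable. The density is called {\it monotonic\/} if the
conditional measures are ordered as in Section 2, in which case
(\ref{mon}) holds. Influences are given by (\ref{inf}).

\begin{thm}[Influence]\label{cts}
Let $N\ge1$, let $\mu$ have a positive, monotonic density on $[0,1]^N$,
and let $A$ be increasing. Then
$$
\max_{i\in I}I_A(i)\ge\tfrac16\,\mu(A)(1-\mu(A))\frac{\log N}N.
$$
\end{thm}

The one extra step is to apply Lemma \ref{two} at each dyadic scale of
the first coordinate. The geometric series that results is familiar
from \cite{BKKKL, F04}.

\begin{proof}
With $v_k$ as before, we prove by induction on $N$ that
\begin{equation}\label{ctsent}
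v_k\le I_A(k)\text{ for }k\in I,\qquad
\sum_{k\in I}h(v_k)\le3\sum_{k\in I}I_A(k).
\end{equation}
The theorem then follows as at (\ref{total}), with $\frac13$ in place
of $\frac12$.

Let $T:[0,1]\to[0,1]$ be the inverse of the distribution function of
$X_1$. The function $a(u)=\mu(A\mid X_1=T(u))$ is non-decreasing, and
$\delta=a(1)-a(0)$ equals $I_A(1)$. Since $M_1$ takes values in an
interval of length $\delta$, we have $v_1\le\frac14\delta^2$. This gives
(\ref{first}), and with it the case $N=1$.

Let $N\ge2$, and let a superscript $u$ denote conditioning on
$X_1=T(u)$. The counterparts of (\ref{a})--(\ref{c}) are
\begin{gather}
\int_0^1v_k^u\,du=v_k,\qquad\int_0^1I_A^u(k)\,du\le I_A(k),
\qquad k\ge2,\label{ab2}\\
\sum_{k\ge2}\bigl(\sqrt{v_k^w}-\sqrt{v_k^u}\bigr)^2\le a(w)-a(u),
\qquad u\le w.\label{c2}
\end{gather}
The equality is Fubini's theorem. For the inequality in (\ref{ab2}),
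note from (\ref{mon}) that $\mu(A\mid X_1=t,\,X_k=s)$ is non-decreasing
in $t$, and that the law of $X_1$ lies stochastically between its
conditional laws given $X_k=0$ and given $X_k=1$. Therefore,
$$
\mu(A\mid X_k=1)\ge\int_0^1\mu(A\mid X_1=T(u),\,X_k=1)\,du,
$$
the reverse inequality holds with $X_k=0$, and we subtract. For
(\ref{c2}), start two sequences at $Y_1^0=T(u)$ and $Y_1^1=T(w)$, and
let $Y_k^b$ be the $U_k$-quantile of the law of $X_k$ given $X_j=Y_j^b$
for $j<k$. Then $Y^0\le Y^1$ by (\ref{mon}), and the proof of (\ref{c})
applies with $\EE(F)=a(w)-a(u)$.

For an interval $J\subseteq[0,1]$, let $v_k^J$ be the average of $v_k^u$
over $u\in J$. Set
$$
H_n=2^{-n}\sum_J\sum_{k\ge2}h(v_k^J),
$$
where $J$ ranges over the dyadic intervals of length $2^{-n}$. Let
$J=[s,t]$ have left and right halves $L$ and $R$, each of length
$\ell$. By the triangle inequality in $L^2$ and (\ref{c2}),
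$$
\sum_{k\ge2}\Bigl(\sqrt{v_k^R}-\sqrt{v_k^L}\Bigr)^2
\le\frac1\ell\int_L\sum_{k\ge2}
\Bigl(\sqrt{v_k^{u+\ell}}-\sqrt{v_k^u}\Bigr)^2du\le a(t)-a(s).
$$
We apply Lemma \ref{two} with $p=\frac12$, and sum over $J$, to find
that $H_n\le H_{n+1}+2^{-n}\delta$. The dyadic averages of the bounded
function $u\mapsto v_k^u$ converge to it almost everywhere, whence
$$
\sum_{k\ge2}h(v_k)=H_0\le\lim_{n\to\infty}H_n+2\delta
=\int_0^1\sum_{k\ge2}h(v_k^u)\,du+2\delta.
$$
Both parts of (\ref{ctsent}) now follow from the induction hypothesis,
(\ref{ab2}), and (\ref{first}).
\end{proof}

\end{document}
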